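# Critical Doublon/Holon Densities and an Exact Mobility Emulsion in Disordered Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobility emulsion is a proposed phase in which the density $n$ of doublons and holons, rather than the energy density, decides whether an eigenstate is localized. Its support so far is small-system numerics and a strong-disorder estimate $n^*\approx2/3$. We prove two results. First, in the ladder for which the phase was proposed, the singlons fail to thermalize within any power of the disorder strength at every $n>0$. No nonzero critical density therefore exists at any order of the strong-disorder expansion. Second, a kinetically constrained version of this ladder has a sharp transition at $n^*=1/2$ for every disorder strength. Above $n^*$, typical eigenstates obey an area law and product states keep their memory. Below $n^*$, all but an exponentially small fraction of eigenstates at the same energy density obey a volume law, and the singlon spins thermalize. The second result concerns exact eigenstates and infinite-time averages on a ring. It does not bound the relaxation time.

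## I. Introduction

Isolated disordered systems are usually sorted into those that obey the eigenstate thermalization hypothesis (ETH) and those that are many-body localized (MBL). Schecter, Iadecola, and Das Sarma [1] proposed a third possibility in a ladder of hardcore bosons whose two legs see the same random potential. Singly occupied rungs (singlons) carry a spin that does not couple to the potential. Full and empty rungs (doublons and holons) are pinned by it. Those authors argued that the singlons thermalize when the doublon/holon density is below some $n^*$ and localize above it, so that both kinds of eigenstate occur at one energy density. They called this phase a mobility emulsion (ME), estimated $n^*\approx2/3$ at strong disorder, and left its determination open.

Later work has not established such a transition. Iadecola and Žnidarič [2] found exact localized and ballistic subspaces in related ladders. These contain only holons or only doublons in a fixed spin background, and do not describe typical states at a given density. Gopalakrishnan and Parameswaran [3] expect the thermal sector to infect the whole spectrum eventually. Kinetically constrained chains have density-driven freezing transitions [4], which Wang and Yang located exactly in the particle-conserving East model [5,6]. However, those calculations concern the connectivity of configuration space, and connectivity does not imply delocalization, least of all with disorder. Recent rigorous results on MBL [7] and on Fock-space trees [8] treat the localized side.

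In this paper we first show that the power counting behind $n^*\approx2/3$ does not locate a transition in the ladder of Ref. [1]. We then modify the ladder so that a transition exists and both sides can be proved. We know of no earlier finite-range disordered Hamiltonian in which an area-law to volume-law transition has been proved for typical eigenstates.

Several ingredients are borrowed. The first result adapts normal-form arguments for asymptotic localization [9] to a problem whose unperturbed spin states are degenerate. Related numerical evidence for spin localization in Hubbard chains appears in Ref. [10]. The second result uses the constraint of Refs. [5,6] and an asynchronous clock of the kind introduced by Margolus [11]. Ippoliti and Long [12] showed that a periodic clock imprints Floquet eigenstates on a static Hamiltonian. What we add is that the density decides whether the clock can run, and that a flow index [13] forces a volume law whenever it does.

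Section II defines the models and states the results. Section III treats the original ladder. Sections IV and V treat the eigenstates and dynamics of the constrained ladder. Section VI discusses what remains open, and the Appendix proves nondegeneracy of the spectrum.

## II. Models and phase diagram

### A. The original ladder

Consider a ring of $L$ rungs with hardcore bosons $b_{\alpha,i}$ on legs $\alpha=1,2$. Define

$$d_i=n_{1,i}+n_{2,i}-1,\qquad \sigma_i^z=n_{1,i}-n_{2,i},\qquad \sigma_i^x=b^\dagger_{1,i}b_{2,i}+\mathrm{H.c.}$$

A singlon has $d_i=0$. We call a rung with $d_i=\pm1$ *inert*, and call the list $\mathbf d=(d_1,\dots,d_L)$ the *pattern*. The fraction of inert rungs is $n=L^{-1}\sum_i d_i^2$. The Hamiltonian of Ref. [1] is

$$H=WH_0+Z_1+\sum_i(Y_i+Y_i^\dagger),\tag{2.1}$$

where

$$H_0=2\sum_i\hat h_id_i,\qquad Y_i=\frac J2\sum_\alpha b^\dagger_{\alpha,i+1}b_{\alpha,i},$$

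$$Z_1=\frac{J_\perp}2\sum_i\sigma^x_i+\frac\Delta2\sum_i\left(d_id_{i+1}+\sigma^z_i\sigma^z_{i+1}\right).$$

The $\hat h_i$ are independent centered Gaussians of variance $1/4$.

A *pair* consists of two adjacent singlons with two inert rungs on each side. For $J_\perp,\Delta\ne0$, its Ising Hamiltonian $\frac{J_\perp}2(\sigma_0^x+\sigma_1^x)+\frac\Delta2\sigma_0^z\sigma_1^z$ has four distinct levels. We denote their projectors by $\Pi_a$.

**Theorem 1.** *Let $J,J_\perp,\Delta\ne0$ and $k\ge3$. Fix a pattern on a finite interval $\Lambda$ whose first $k$ and last $k$ rungs are inert. Let $O$ be either the Ising energy of the singlons in $\Lambda$ or a projector $\Pi_a$ of a pair in $\Lambda$. For almost every $\hat h$ there is a constant $C$ such that every initial state with this pattern on $\Lambda$ satisfies*

$$|\langle O(t)\rangle-\langle O(0)\rangle|\le C\left(W^{-1}+|t|\,W^{-k}\right)\tag{2.2}$$

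*for all $W\ge1$, all $t$, and all large $L$. The constant does not depend on $L$.*

Now draw the initial pattern uniformly at any density $0<n<1$. Pairs occur with density $n^4(1-n)^2$. A given pair has inert runs of length $k$ within a distance $\ell$ on both sides, with a probability that tends to one as $\ell\to\infty$. Only finitely many patterns occur for each $\ell$. Averaging over patterns that contain the pair therefore gives

$$\lim_{W\to\infty}\ \limsup_{L\to\infty}\ \mathbb E\sup_{|t|\le W^{k-1}}|\langle\Pi_a(t)\rangle-\langle\Pi_a(0)\rangle|=0\qquad\text{for every }k.\tag{2.3}$$

Thus a fraction of the singlons, independent of $W$ and $k$, keeps its state beyond every power of $W$. Over the same times, singlon energy stays in regions whose size is independent of $W$. The estimate $n^*\approx2/3$ came from comparing two couplings of order $(J/W)^4$. Equation (2.3) shows that couplings of finite order do not thermalize the singlons at any $n>0$.

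### B. The constrained ladder

Theorem 1 works because pinned inert rungs cut the singlon chain. To obtain a nonzero $n^*$, we let singlons move past inert rungs while conserving $n$. On rungs $(i-1,i,i+1)$, define

$$A_i|s,s',X\rangle=\sum_{r,r'}\langle r,r'|U_i|s,s'\rangle\,|r,X,r'\rangle ,\tag{2.4}$$

where $s,s',r,r'$ are singlon spins and $X$ is a doublon or holon. The operator $A_i$ annihilates all other states. For $U_i=1$, it is the ordinary hop of a singlon past an inert rung, allowed only when another singlon sits immediately to its left. The unitary $U_i$ takes over the role of the Ising coupling. In the basis $++,\,+-,\,-+,\,--$ of $\sigma^x$ eigenstates,

$$U_i=e^{i\theta_i}\left(1\oplus u_i\oplus e^{i\gamma_i}\det u_i\right),\qquad u_i\in U(2).\tag{2.5}$$

We call the gates *free* if all $\gamma_i=0$, and *interacting* otherwise. Their parameters are drawn independently on each site from any absolutely continuous distribution, which may be arbitrarily narrow. The Hamiltonian is

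$$H'=\frac J2\sum_i(A_i+A_i^\dagger)+\frac{J_\perp}2\sum_i\sigma_i^x+\frac\Delta2\sum_id_id_{i+1}+WH_0 .\tag{2.6}$$

It has the Hilbert space, potential, mirror symmetry, and boson number conservation of Eq. (2.1). It also conserves $n$ and $\sum_i\sigma_i^x$. Even for free gates, it is an interacting Hamiltonian.

We work at half filling with $N=(1-n)L$ singlons, and fix $0<p<1$. A *random product state* has a uniformly random pattern, and each of its singlons is in $|+\rangle$ with probability $p$ and in $|-\rangle$ otherwise. We write $\varrho$ for the corresponding product density matrix of the spins, and set $\mu=2p-1$.

A *random eigenstate* $\Psi$ is drawn with weight proportional to $p^{N_+}(1-p)^{N_-}$, where $N_\pm$ count the two spin states. For $p=1/2$, all eigenstates of density $n$ have equal weight. Below, $\mathbb P$ and $\mathbb E$ refer to these ensembles in a fixed disorder sample.

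The two ensembles have the same density matrix. In it, the mean square of $H'-J_\perp\mu N/2$ is $O(L+W^2\sum_i\hat h_i^2)$. The energy density therefore concentrates at

$$\epsilon=J_\perp(1-n)\mu/2 .\tag{2.7}$$

By adjusting $p$, any two densities can be compared at the same $\epsilon$, throughout an interval around zero if $J_\perp\neq0$.

Our diagnostics are the entanglement entropy $S$ of half the ring and the late-time memory of random product states,

$$\mathcal C=\frac1{N(1-\mu^2)}\sum_i\lim_{t\to\infty}\frac1t\int_0^t dt'\,\mathbb E\,\langle\tilde\sigma_i(t')\rangle\langle\tilde\sigma_i(0)\rangle,\tag{2.8}$$

where $\tilde\sigma_i=\sigma_i^x-\mu(1-d_i^2)$.

**Theorem 2.** *Let $J\neq0$ and $W>0$, with $J_\perp$ and $\Delta$ arbitrary. The constants $c,C>0$ below depend only on $n$ and $p$.*

*(i) If $1/2<n<1$, there is an eigenbasis in which, for all $m$ and $L$,*

$$\mathbb P(S>2m\ln2)\le Ce^{-m/\xi},\qquad \xi=(n-\tfrac12)^{-2}.\tag{2.9}$$

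*The same bound holds for $\sup_tS(t)$ in a random product state. Moreover, $\liminf_{L\to\infty}\mathcal C\ge n^2(2n-1)$.*

*(ii) If $0<n<1/2$, the spectrum at density $n$ is almost surely nondegenerate. For free gates and large $L$,*

$$\mathbb P(S<cL)\le e^{-cL}.\tag{2.10}$$

*(iii) Let $0<n<1/2$ and $\|U_i-1\|\le1/100$, with free or interacting gates. Let $O$ act on $\ell$ consecutive rungs, commute with every $d_i$, and have norm at most one. Suppose its mean in $\varrho$ vanishes for every pattern. Then, almost surely,*

$$\mathbb E\,|\langle\Psi|O|\Psi\rangle|^2\le C\,\frac{\ell+\sqrt{L\ln L}}{L},\qquad\text{and}\qquad \mathcal C\to0 .\tag{2.11}$$

Free gates near the identity satisfy all three parts. For them, a single Hamiltonian has area-law eigenstates with permanent memory above $n^*=1/2$, and volume-law eigenstates with thermal singlons below it.

## III. Breakdown of singlon thermalization at strong disorder

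### A. Effective singlon model

We now prove Theorem 1. Enlarge $\Lambda$ by $k+1$ rungs on each side to obtain $\Lambda'$, and let $H_{\Lambda'}$ contain the terms of $H$ inside it. Almost surely the $\hat h_i$ are rationally independent. An operator then commutes with $H_0$ exactly when it commutes with every $d_i$.

A Schrieffer–Wolff transformation with anti-Hermitian generator $G=\sum_{m=1}^kW^{-m}G_m$ gives

$$e^GH_{\Lambda'}e^{-G}=WH_0+\sum_{m=1}^kW^{1-m}Z_m+O(W^{-k}),\qquad [Z_m,d_i]=0 .\tag{3.1}$$

At order $W^{1-m}$, one chooses $G_m$ so that $[G_m,H_0]$ cancels the part that changes the pattern. Since $H_0$ is on-site, solving for $G_m$ does not enlarge supports. By induction, each term of $G_m$ and $Z_m$ acts on at most $m+1$ consecutive rungs. All error constants refer to the finite interval $\Lambda'$.

Let $P$ project onto the given pattern on $\Lambda$. A term of $Z_m$ that touches a singlon of $\Lambda$ cannot reach beyond the $k$ inert rungs at either end. On the range of $P$, the truncated Hamiltonian (3.1) is therefore the sum of an operator $K$ on the spins in $\Lambda$ and an operator outside $\Lambda$.

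Take $Q_0=Pf(K)$, with norm bounded uniformly in $W$, and put $Q=e^{-G}Q_0e^G$. Then $Q-Q_0=O(W^{-1})$ and $[H_{\Lambda'},Q]=O(W^{-k})$. Up to an error $O(W^{-k})$, the operator $Q$ is supported within $k$ rungs of $\Lambda$. Its commutators with the two bonds leaving $\Lambda'$ are thus also $O(W^{-k})$, and all other terms of $H$ commute with it. Hence

$$\|Q_0(t)-Q_0\|\le C\left(W^{-1}+|t|W^{-k}\right).\tag{3.2}$$

The choice $f=1$ shows that the pattern persists. The choice $f(K)=K$ proves Eq. (2.2) for the Ising energy, which equals $K$ up to a scalar and $O(W^{-1})$.

### B. Stability of a singlon pair

It remains to find a spectral projector of $K$ within $O(W^{-1})$ of $\Pi_a$. Put $\omega_i=2(\hat h_{i+1}-\hat h_i)$. Then $G_1=\sum_i(Y_i-Y_i^\dagger)/\omega_i$, and

$$Z_2=\sum_i\frac{[Y_i,Y_i^\dagger]}{\omega_i}=\frac{J^2}4\sum_i\frac{d_{i+1}-d_i}{\omega_i},$$

$$Z_3=-\sum_i\frac{[Y_i,[Y_i^\dagger,Z_1]]+[Y_i^\dagger,[Y_i,Z_1]]}{2\omega_i^2}.\tag{3.3}$$

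Terms with three hops do not appear, because they cannot restore a pattern on an open interval.

The operator $Z_2$ is a scalar in a fixed pattern. Each term of $Z_3$ spans at most three rungs, so none connects the pair to another singlon. Thus, up to a scalar,

$$K=K_{\rm pair}+K_{\rm rest}+O(W^{-3}),\tag{3.4}$$

where the two terms act on different spins. Each is an Ising Hamiltonian plus $W^{-2}$ times a fixed matrix. The levels of their sum have the form

$$e_a+e'_r+W^{-2}(b_a+b'_r)+O(W^{-4}),$$

where $a$ labels the pair states and $r$ labels the states of the other spins.

Place the pair on rungs $0$ and $1$, and shift $\hat h_0$ and $\hat h_1$ by the same amount $z$. Only $\omega_{-1}$ and $\omega_1$ change, so $K_{\rm rest}$ is unaffected. On each of these two bonds, the virtual hop exchanges a singlon with an inert rung. This has amplitude $J/2$ and breaks the Ising bond of the pair. By Eq. (3.3), the two bonds contribute

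$$-\frac{J^2\Delta}{8}\left(\omega_{-1}^{-2}+\omega_1^{-2}\right)\sigma_0^z\sigma_1^z+\text{scalar}.\tag{3.5}$$

In the four pair states, $\sigma_0^z\sigma_1^z$ has the distinct expectation values $\pm1$ and $\pm\Delta/\sqrt{\Delta^2+4J_\perp^2}$. Hence $b_a-b_{a'}$ is a nonconstant rational function of $z$ whenever $a\ne a'$. For all but finitely many $z$, it differs from every $b'_{r'}-b'_r$.

For almost every $\hat h$, levels with different $a$ are therefore separated by at least a constant times $W^{-2}$. The remainder in Eq. (3.4) changes the spectral projector belonging to $a$ by $O(W^{-1})$. That projector is thus $\Pi_a+O(W^{-1})$, and Eq. (3.2) completes the proof. ∎

## IV. Hilbert space structure of the mobility emulsion

We turn to $H'$. Extend the pattern periodically and label the singlon positions in increasing order by $x_j$, so that $x_{j+N}=x_j+L$. Singlon $j$ can hop to the right exactly when

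$$x_{j-1}=x_j-1\quad\text{and}\quad x_{j+1}\ge x_j+2 .\tag{4.1}$$

We will use Hoeffding's inequality for sampling without replacement [14]. For the number $N_I$ of singlons in an interval $I$ of $m$ rungs, it states that

$$\mathbb P\left(|N_I-(1-n)m|\ge z\right)\le2e^{-2z^2/m}.\tag{4.2}$$

### A. The localized regime

Let $n>1/2$ and put $\zeta_j=x_j-2j$. This argument follows the height picture of Refs. [5,6]. A hop of singlon $j$ in either direction moves $\zeta_j$ between $\zeta_{j-1}-1$ and $\zeta_{j-1}$. The running maximum $\max_{l\le j}\zeta_l$ is therefore conserved. It is finite, since $\zeta_{j+N}-\zeta_j=L-2N>0$. Call singlon $j$ *pinned* if $\zeta_j>\zeta_l$ for all $l<j$. Pinned singlons exist and never move.

Let consecutive pinned singlons $j$ and $j+r$ sit at $y$ and $y'$. Then

$$x_{j+l}\le y+2l\quad(0\le l<r),\qquad y'>y+2r .$$

Call $[y,y+2r)$ a *cell*. Its last rung, and all rungs between it and the next cell, remain inert and unchanged. Conversely, every arrangement satisfying these inequalities has the same pinned singlons.

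Fix the cells, the static rungs, and the charge of each cell. The resulting invariant subspace is a tensor product over cells, and $H'$ is a sum of cell Hamiltonians on it. We choose eigenstates that are products over cells, each factor having definite $\sum\sigma^x_i$. A random product state also remains a product over cells at all times.

In both cases $S\le(m_1+m_2)\ln2$, where $m_1$ and $m_2$ are the lengths of the cells containing the two cuts. A cell of length $m$ contains exactly $m/2$ singlons. By Eq. (4.2), a given cut lies in a cell of that length with probability at most $2me^{-2m/\xi}$. Summing the tail proves Eq. (2.9).

### B. Exact separation of spin and charge

Now let $0<n<1/2$, so that $\rho\equiv L/N$ lies strictly between $1$ and $2$. A choice of labels identifies the spins with a ring of $N$ *slots*, with singlon $j$ occupying slot $j$ modulo $N$. We write states as $|\mathbf d,x;v\rangle$, where $v$ is a vector on the slots. Under the relabeling $x^+_j=x_{j+1}$,

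$$|\mathbf d,x;v\rangle=|\mathbf d,x^+;Tv\rangle ,$$

where $T$ moves the content of slot $j+1$ to slot $j$.

A hop of singlon $j$ from $y$ to $y+1$ applies $U_y$ to slots $(j-1,j)$, which we call bond $j$. Denote this gate by $g(j,y)$, identify $(j,y)$ with $(j+N,y+L)$, and assign it the fictitious time

$$\tau(j,y)=y-\rho j .\tag{4.3}$$

Each bond carries one gate per unit time. Gates on adjacent bonds are separated in time by at least $\delta=\min(\rho-1,2-\rho)>0$. Time-ordered products are therefore unambiguous. Any such product within a window of length $\tau$ enlarges a support by at most $1+\tau/\delta$ slots on each side.

Let $\mathcal U(\tau_2,\tau_1)$ be the time-ordered product of all gates with times in $[\tau_1,\tau_2)$. Put $\eta_j=x_j-\rho j$. For $\tau\ge\max(0,\max_j\eta_j)$, let $F_x(\tau)$ be the time-ordered product of the gates $g(j,y)$ with $y\ge x_j$ and time below $\tau$. Define

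$$V_x=F_x(\tau)^{-1}\,\mathcal U(\tau,0).\tag{4.4}$$

Increasing $\tau$ multiplies $F_x$ and $\mathcal U$ on the left by the same gates, so $V_x$ does not depend on $\tau$.

Suppose singlon $j$ can hop, taking $x$ to $x'$. Equation (4.1) gives

$$\eta_{j-1}-\eta_j=\rho-1>0,\qquad \eta_{j+1}-\eta_j\ge2-\rho>0 .\tag{4.5}$$

The second inequality is where $n<1/2$ enters. Together they show that $g(j,x_j)$ precedes every gate of $F_x$ that overlaps it. Hence $F_x=F_{x'}\,g(j,x_j)$, and

$$V_{x'}=g(j,x_j)V_x .\tag{4.6}$$

Next, $Tg(j+1,y)T^{-1}=g(j,y)$, so conjugation by $T$ increases all times by $\rho$. In particular, $F_{x^+}(\tau+\rho)=TF_x(\tau)T^{-1}$, which gives

$$V_{x^+}=TV_x\Omega,\qquad \Omega=T^{-1}\mathcal U(\rho,0).\tag{4.7}$$

The unitary $\Omega$ is a shift times a circuit that contains each $U_i$ once. It acts on the spins when every singlon advances to the position of its successor.

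Choose joint eigenvectors $v$ of $\Omega$ and $\sum\sigma^x$, with eigenvalues $e^{iL\kappa_v}$ and $m_v$. By Eq. (4.7), the orthonormal states

$$|\mathbf d\rangle_v=e^{-i\kappa_v(x_1+\dots+x_N)}\,|\mathbf d,x;V_xv\rangle\tag{4.8}$$

do not depend on the labeling. By Eq. (4.6), every allowed hop sends $|\mathbf d\rangle_v$ to $e^{i\kappa_v}|\mathbf d'\rangle_v$. Therefore

$$H'\cong\bigoplus_v\left[H_{\rm ch}(\kappa_v)+\tfrac12J_\perp m_v\right].\tag{4.9}$$

Here $H_{\rm ch}(\kappa)$ acts on patterns alone. It has the diagonal terms of Eq. (2.6) and amplitude $Je^{i\kappa}/2$ for each rightward hop.

The Appendix shows that the spectrum of Eq. (4.9) is almost surely nondegenerate. Every eigenstate then has the form

$$\Psi=\sum_{\mathbf d}\psi(\mathbf d)\,|\mathbf d\rangle_v\tag{4.10}$$

for a single $v$. By completeness, the average of $|\psi(\mathbf d)|^2$ over the eigenstates in one block is uniform in $\mathbf d$. This is all we need to know about $H_{\rm ch}$, which is why the results hold at any disorder strength.

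Finally, we bound the depth of $V_x$. Relabeling shifts the set $\{\eta_j\}$ by $\rho$, so we may choose $0\le\min_j\eta_j<\rho$. Put $D=\max_j\eta_j-\min_j\eta_j$ and take $\tau=D+2$. Then $V_x$ has at most $2(D+3)$ gates per bond. Each difference $\eta_l-\eta_j$ equals $\rho$ times a deviation of the kind in Eq. (4.2). A union bound over intervals gives

$$\mathbb P(D\ge2z)\le2L^2e^{-2z^2/L},\qquad \mathbb E D=O(\sqrt{L\ln L}).\tag{4.11}$$

### C. The volume law

For free gates, regard $|-\rangle$ as a fermion and apply a Jordan–Wigner transformation to the slots. Up to an overall phase, $\Omega$ is the second quantization of an $N\times N$ unitary $w$. There are two such matrices, one for each fermion parity, which differ by a boundary sign. We take the $v$ to be Slater determinants of their eigenmodes $f_a$.

*Step 1: the shift forces extended modes.* The matrix $w$ has range at most $R=\lceil2+2/\delta\rceil$. Let $P_B$ project onto an arc $B=[j,l)$, with $B$ and its complement each at least $4R$ slots long. By unitarity and finite range,

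$$w^\dagger P_Bw-P_B=\mathcal J_j-\mathcal J_l ,\tag{4.12}$$

where $\mathcal J_j$ is supported on the window $[j-R,j+R)$ and does not depend on $l$. It is a block of a difference of two projectors, so $\|\mathcal J_j\|\le1$.

The trace of $\mathcal J_j$ is the flow index [13], and it equals one. Indeed, the shift adds one slot to $B$ at its left end. The gates near that end then act by a unitary conjugation, which does not change the trace.

The left side of Eq. (4.12) has zero expectation in each $f_a$. For large $N$, the number $\iota_a=\langle f_a|\mathcal J_j|f_a\rangle$ is therefore independent of $j$, and $\sum_a\iota_a=1$. It follows that $f_a$ has weight at least $|\iota_a|$ in *every* window of $2R$ slots.

Now let $B$ and its complement each contain at least $N/3$ slots, and put $q_a=\langle f_a|P_B|f_a\rangle$. Both $q_a$ and $1-q_a$ are at least $\lfloor N/6R\rfloor\,|\iota_a|$. Thus

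$$\sum_aq_a(1-q_a)\ge\tfrac12\lfloor N/6R\rfloor .\tag{4.13}$$

*Step 2: typical Slater determinants are highly entangled.* Let $I$ be the set of occupied modes and $\Gamma$ the correlation matrix on $B$. For an arc, the spin and fermion entanglement entropies agree. The bound $-x\ln x-(1-x)\ln(1-x)\ge(4\ln2)\,x(1-x)$ gives

$$S_B(v)\ge(4\ln2)\,\mathcal V(I),\qquad \mathcal V(I)=\operatorname{Tr}\Gamma(1-\Gamma)=\sum_{a\in I,\,b\notin I}|\langle f_a|P_B|f_b\rangle|^2 .$$

Occupy each mode independently with probability $1-p$. Then

$$\mathbb E\mathcal V=p(1-p)\sum_aq_a(1-q_a),$$

which is proportional to $N$ by Eq. (4.13). Changing one occupation changes $\mathcal V$ by at most $q_a(1-q_a)\le1/4$. McDiarmid's bounded-difference inequality [15] therefore gives

$$\mathbb P(\mathcal V\le\mathbb E\mathcal V/2)\le e^{-8(\mathbb E\mathcal V)^2/N}.$$

Sum this over the two parities and the at most $N^2$ arcs. We find a constant $c_1>0$ such that, outside a set of $v$ of exponentially small weight, $S_B(v)\ge c_1L$ for all these arcs.

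*Step 3: return to the ladder.* A two-spin gate across a cut changes the entanglement by at most $2\ln2$. Hence

$$S_B(V_xv)\ge S_B(v)-8(D+3)\ln2 .$$

Call a pattern *good* if half the ring contains between $N/3$ and $2N/3$ singlons, and if $8(D+3)\ln2\le c_1L/2$. By Eqs. (4.2) and (4.11), bad patterns are exponentially rare. Since $|\psi(\mathbf d)|^2$ is uniform on average, Markov's inequality shows that only an exponentially small fraction of eigenstates put weight above $1/2$ on bad patterns.

Measuring all the $d_i$ is a local operation, so it cannot increase the average entanglement. Therefore

$$S(\Psi)\ge\sum_{\mathbf d}|\psi(\mathbf d)|^2\,S_{B(\mathbf d)}(V_xv),$$

where $B(\mathbf d)$ is the arc of singlons in the chosen half of the ring. Outside the two exceptional sets, the right side is at least $c_1L/4$. This proves Eq. (2.10). ∎

## V. Dynamical signatures

### A. Thermalization of the singlons

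We now prove part (iii), for which the gates may be interacting. Let $O_{\mathbf d}$ be the action of $O$ on the spins in pattern $\mathbf d$, and put $\tilde O=V_x^\dagger O_{\mathbf d}V_x$. This operator acts on an arc of $\ell'\le\ell+C(D+1)$ slots. Its mean in $\varrho$ vanishes, because $\varrho$ commutes with $T$ and with every gate. Equation (4.10) and convexity give

$$\mathbb E|\langle\Psi|O|\Psi\rangle|^2\le\mathbb E_{\mathbf d}\sum_v\varrho(v)\,|\langle v|\tilde O|v\rangle|^2 .\tag{5.1}$$

Diagonal matrix elements are unchanged if we average $\tilde O$ over conjugations by $\Omega^a$ with $0\le a<a_0=\lfloor N/2\rfloor$. Consequently,

$$\sum_v\varrho(v)|\langle v|\tilde O|v\rangle|^2\le\frac1{a_0}\sum_{|a|<a_0}|\chi(a)|,\qquad \chi(a)=\operatorname{Tr}\varrho\,\tilde O^\dagger\Omega^{-a}\tilde O\Omega^a .\tag{5.2}$$

We have $\Omega^a=T^{-a}\mathcal U(a\rho,0)$. The shift moves $\tilde O$ by $a$ slots, and a Lieb–Robinson argument [16] shows that weak gates cannot compensate for this.

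Let $\Phi_r$ be the supremum of $\|[\mathcal U\tilde O\mathcal U^\dagger,X]\|$ over operators $X$ of unit norm supported at distance at least $r$ from the arc. Here $\mathcal U$ is the part of the circuit applied so far. Initially $\Phi_r=0$ for $r\ge1$, and always $\Phi_0\le2$.

A new gate $g$ can change $\Phi_r$ only if it joins distances $r-1$ and $r$. At most two bonds do so. Since $\|g^\dagger Xg-X\|\le2\varepsilon$ with $\varepsilon=1/100$, such a gate increases $\Phi_r$ by at most $2\varepsilon\Phi_{r-1}$.

Take $r=\lceil a/2\rceil$. The full circuit lasts for a time $a\rho<4r$. It therefore contains at most $2^r\binom{5r}{r}$ time-ordered chains of $r$ gates that lead successively outward. Iterating the inequality gives

$$\Phi_r\le2(4\varepsilon)^r\binom{5r}r\le2(20e\varepsilon)^r\le2\,(0.55)^r .\tag{5.3}$$

Average $\mathcal U\tilde O\mathcal U^\dagger$ over all unitaries on the slots at distance at least $r$. This changes it by at most $\Phi_r$ and removes its support there. For $2\ell'\le a\le N/2$, the operator $T^a\tilde OT^{-a}$ lies entirely on those slots and has zero mean in the product state $\varrho$. Hence $|\chi(a)|\le\Phi_r$ in this range.

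For smaller $a$ we use $|\chi(a)|\le1$, and negative $a$ follow by complex conjugation. The right side of Eq. (5.2) is thus at most $(4\ell'+C)/a_0$. Averaging over patterns with Eq. (4.11) proves the first statement in Eq. (2.11).

### B. Memory of the initial state

Random product states are eigenstates of $\tilde\sigma_i$, and their density matrix commutes with $H'$. The $i$th term of Eq. (2.8) is therefore the ensemble mean of the square of the time-averaged operator $\tilde\sigma_i$.

For $n<1/2$ the spectrum is nondegenerate, so this term equals $\mathbb E\langle\Psi|\tilde\sigma_i|\Psi\rangle^2$. It vanishes as $L\to\infty$ by the bound just proved. Thus $\mathcal C\to0$.

For $n>1/2$, suppose singlons $j$ and $j+1$ are both pinned. No gate ever acts on singlon $j$, so its $\sigma^x$ is conserved. The product of $\tilde\sigma_i$ with the indicator that such a singlon occupies rung $i$ then commutes with $H'$. Projecting onto this conserved operator, as in Mazur's inequality [17], shows that $\mathcal C$ is at least the expected fraction of such singlons.

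As $L\to\infty$, the gaps $g_j=x_j-x_{j-1}-1$ become independent, with $\mathbb P(g)=(1-n)n^g$. Equation (4.2) controls the contribution of distant gaps uniformly in $L$. Singlon $j$ is pinned if the walk with steps $g_j-1,\ g_{j-1}-1,\dots$ stays positive.

This walk descends by at most one unit per step. The probability $q$ that it ever falls one unit below its current level is the smaller root of $q=(1-n)/(1-nq)$, namely $q=(1-n)/n$. The pinning probability is therefore

$$\sum_{g\ge1}(1-n)n^g\left(1-q^{\,g-1}\right)=2n-1 .\tag{5.4}$$

Given that $j$ is pinned, $j+1$ is pinned exactly when $g_{j+1}\ge2$, which has probability $n^2$. Hence $\liminf\mathcal C\ge n^2(2n-1)$. Together with the Appendix, this completes the proof of Theorem 2. ∎

## VI. Discussion and conclusion

### A. Summary

For the ladder of Ref. [1], the singlons do not thermalize at any $n>0$ to any order in $1/W$. For the constrained ladder, a mobility emulsion exists in the following sense:

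1. Area-law and volume-law eigenstates occur at the same energy density.
2. The doublon/holon density decides which kind is typical, with $n^*=1/2$ at every disorder strength.
3. The density of an initial product state decides whether its spin memory survives.

### B. Discussion and outlook

These results do not settle the infinite-time behavior of Eq. (2.1) at fixed $W$. Theorem 1 allows thermalization on times longer than every power of $W$, as in the scenario of Ref. [3].

The emulsion of Theorem 2 differs from the original proposal in two ways. The density $n$ is exactly conserved rather than emergent, and the localized side comes from the constraint rather than from disorder. The volume law is proved for free gates. The ETH statement is of the weak kind and concerns spin observables. The energy densities covered are those of Eq. (2.7).

The most important limitation is the order of limits. We take $t\to\infty$ on a finite ring before $L\to\infty$, and the proof uses processes that carry the singlons around the ring. At large $W$ we expect these processes to take a time exponential in $L$, and the eigenstates to be correspondingly sensitive to perturbations. We have not proved transport in the infinite system at any $W$. Bounding the relaxation time at weak disorder is the natural next problem.

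## Appendix: Nondegeneracy of the spectrum

Let $0<n<1/2$. The discriminant of the characteristic polynomial of $H'$ at density $n$ is real analytic in the potential and the gates, which range over a connected manifold. It therefore suffices to find one example, with free gates, in which the spectrum is nondegenerate.

### 1. Eigenphases of $\Omega$

We first find gates for which $\Omega^q$ is nondegenerate for every integer $q\ge1$. Set all gates to the identity except one, $U=1\oplus u\oplus\det u$. The discriminant of $\Omega^q$ is a polynomial in the entries of $u$. A polynomial that vanishes on $U(2)$ vanishes on all complex matrices, so we may test it with a nonunitary $u$.

Label the two slots $1$ and $2$, and take $ue_1=be_1$ and $ue_2=e_2+ae_1$. The one-particle eigenvalues solve

$$\lambda^{N-1}(\lambda-a)=\pm b,\tag{A1}$$

with the sign fixed by fermion parity. The eigenvalues of $\Omega$ with $\nu$ fermions are the products of $\nu$ distinct roots. We claim that no ratio of two such eigenvalues is locally constant in $(a,b)$.

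Under $(a,b)\to(sa,s^Nb)$, a product of $\nu$ roots scales as $s^\nu$. This settles the case of different $\nu$.

For equal $\nu$, the ratio is $\prod_l\lambda_l^{m_l}$, with $\sum_lm_l=0$ and some $m_k\neq0$. Set $a=1$. As $b\to0$, one root tends to $1$ and the others have modulus asymptotic to $|b|^{1/(N-1)}$. The curve (A1) is irreducible, because it is linear in $b$. Analytic continuation can therefore make $\lambda_k$ the root that tends to $1$. The ratio then has modulus asymptotic to $|b|^{-m_k/(N-1)}$, so it is not constant.

Each of the countably many discriminants is thus a nonzero polynomial. Almost every unitary $u$ avoids all their zeros. Fix such a $u$. Then

$$\kappa_v-\kappa_{v'}\notin2\pi\mathbb Q\qquad(v\ne v').\tag{A2}$$

### 2. Absence of flat bands

For rationally independent $\hat h$ and large $W$, the matrix $H_{\rm ch}(\kappa)$ has one eigenvalue $E_{\mathbf d}(\kappa)$ near each $2W\hat h\cdot\mathbf d$. These bands are disjoint, analytic, and $2\pi$-periodic in $\kappa$. The coefficients of their convergent expansions in $1/W$ are trigonometric polynomials in $\kappa$ and rational functions of $\hat h$.

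Suppose that, for some $\mathbf d$, all these coefficients were independent of $\kappa$ for all $\hat h$. Choose $\hat h$ close to $-\mathbf d$. Then $\mathbf d$ uniquely minimizes $\hat h\cdot\mathbf d'$ among patterns $\mathbf d'$ of density $n$. So $E_{\mathbf d}$ is the ground-state energy at large $W$, and it would be independent of $\kappa$.

Choose $\kappa_0$ with $Je^{i\kappa_0}<0$. By the Perron–Frobenius theorem, the ground state at $\kappa_0$ is strictly positive on the connected component of $\mathbf d$. A ground state at $\kappa$ can have the same energy only if its modulus equals this positive state and its phase advances by $\kappa-\kappa_0$ along every rightward hop.

For $0<n<1/2$, every pattern has both an empty and a nonempty gap between singlons. Some empty gap is then followed by a nonempty one, so some singlon satisfies Eq. (4.1). The finite component therefore contains a closed cycle of rightward hops. The phase condition fails on this cycle for small $\kappa-\kappa_0\ne0$, which is a contradiction.

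Hence, for generic $\hat h$ and large $W$, every band is nonconstant.

### 3. Separation of the blocks

Multiply all gates by a common phase $e^{i\theta}$. The levels of $H'$ become

$$E_{\mathbf d}(\kappa_v+\theta)+J_\perp m_v/2 .$$

At large $W$, levels with different $\mathbf d$ are distinct. Suppose two levels with the same $\mathbf d$ and $v\ne v'$ agreed for all $\theta$. By Eq. (A2), every nonconstant Fourier component of $E_{\mathbf d}$ would then vanish, which we have just excluded. By analyticity, any two levels coincide for only finitely many $\theta$ in $[0,2\pi)$. Every other value of $\theta$ gives a nondegenerate spectrum. ∎
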